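\documentclass{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{algorithm}{Algorithm}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\hS{\widehat{S}}
\def\sign{\mathrm{sign}}
\def\one{\mathbf{1}}

\title{Directional Error Control for Step-Down and Other Closed Tests
under Gaussian Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a multiple testing procedure rejects a two-sided hypothesis, the
analyst usually goes on to report the sign of the estimate. Shaffer
(1980) and Finner (1999) proved that, for independent normal statistics,
step-down and closed tests keep their familywise level when wrong signs
are counted as errors. How far this extends to correlated statistics has
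remained open. We give an exact answer for the class of closed tests with
convex, centrally symmetric local acceptance regions. Suppose that a sign
is reported for every statistic that is larger in magnitude than all of
the unrejected ones; for a step-down test, this means every rejection.
Then the combined error rate is controlled for all tests in the class, at
all levels, if and only if the inverse correlation matrix is diagonally
dominant. In particular, the step-down max-$T$ test controls directional
errors, in finite samples and with no change to its critical values,
under every Gauss--Markov or nested random effects correlation structure.

Sufficiency follows from a result that holds for every nonsingular
correlation matrix: with probability at least $1-\alpha$, the closed test
accepts an intersection hypothesis under which all remaining restricted
least squares estimates have the right sign. This also yields
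simultaneous confidence bounds on the numbers of positive and negative
effects under arbitrary known correlation, and directional control for
the closed $F$-test in a class of nonorthogonal designs. The proof
conditions on the path of a Brownian motion that starts at the true mean
and sticks to the faces of an orthant.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that we observe a vector of estimates $y \in \R^m$, with
\begin{equation}
\label{eq:model}
y \sim \cN(\theta, \sigma^2 R),
\end{equation}
where $R$ is a positive definite correlation matrix. We also have a scale
estimate $s>0$, independent of $y$, such that $s/\sigma$ has a known law.
The usual cases are $s=\sigma$ and $\nu s^2/\sigma^2 \sim \chi^2_\nu$.
The statistics $t=y/s$ are used to test
\begin{equation*}
H_j : \theta_j = 0 \quad \text{versus} \quad \theta_j \neq 0,
\qquad j=1,\ldots,m.
\end{equation*}
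In practice, a rejection of $H_j$ is read as the claim that $\theta_j$
has the sign of $t_j$. The claim is false when $\theta_j=0$ (a type I
error), and also when $\theta_j$ has the opposite sign (a type III
error). The probability of making at least one false claim is the {\it
directional familywise error rate}, or dFWER.

A single-step test controls the dFWER, because it comes with simultaneous
confidence intervals. Stepwise tests are harder, as two hypotheses are
enough to show. Let $c_1$ and $c_2$ be the $1-\alpha$ null quantiles of
$|t_1|$ and $\max\{|t_1|,|t_2|\}$. The {\it step-down max-$T$ test}
compares the larger absolute statistic to $c_2$, and if that comparison
rejects, compares the smaller one to $c_1$. Take $\theta=(0,\Delta)$. As
$\Delta \to \infty$, the probability of a type I error tends to $\alpha$,
so no fixed part of the error budget can be set aside for a wrong sign in
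the second coordinate. That error has to be paid for by the occasions on
which $H_2$ survives the first step and thereby protects $H_1$. Whether
this works depends on the distribution. \citet{shaffer1980} showed that
step-down testing controls the dFWER for independent normal statistics,
and that it can fail for independent Cauchy statistics. The purpose of
the max-$T$ test, however, is to take advantage of correlation, and the
theory for independent statistics does not apply to it.

\subsection{Summary}

Our results concern {\it convex closed tests}, meaning closed tests whose
local acceptance regions are convex and symmetric about the origin. The
positive results hold for every $m$, every $\theta$, every level
$\alpha \in (0,1)$, and every law of $s/\sigma$.

\begin{itemize}
\item For arbitrary $R$, we prove that with probability at least
  $1-\alpha$, there is an accepted set $S$ such that the least squares
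  estimate under the restriction $\theta_S=0$ has the right sign in every
  coordinate outside $S$ (Sections \ref{sec:path} and
  \ref{sec:general}). This equips every convex closed test with valid
  sign claims, and with simultaneous bounds on the numbers of positive
  and negative effects.

\item We characterize the correlation matrices for which the signs of the
  raw statistics can be used. Consider the rule that reports
  $\sign(t_j)$ whenever $|t_j|$ exceeds all unrejected absolute
  statistics. This rule controls the dFWER for every convex closed test
  and every level if and only if $Q=R^{-1}$ is {\it diagonally dominant},
  \begin{equation}
  \label{eq:dd}
  \sum_{i \neq j} |Q_{ji}| \leq Q_{jj}, \qquad j=1,\ldots,m
  \end{equation}
  (Sections \ref{sec:sufficient} and \ref{sec:necessary}).

\item We deduce that, under \eqref{eq:dd}, the step-down max-$T$ and
  Holm--\v{S}id\'ak tests, and the closures of convex combination tests,
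  control the dFWER as they stand (Section \ref{sec:procedures}).
  Condition \eqref{eq:dd} allows correlations arbitrarily close to
  $\pm 1$. It holds for all Gauss--Markov sequences and all nested random
  effects models (Section \ref{sec:structures}).

\item We extend the theorem of \citet{finner1999} on the closed $F$-test
  from orthogonal designs to a class of nonorthogonal ones, including
  positively equicorrelated predictors with any degree of correlation
  (Section \ref{sec:ftest}).
\end{itemize}

The necessity of \eqref{eq:dd} is a statement about the whole class of
tests and levels. Our counterexamples have $\alpha$ close to 1, and they
do not determine what a particular test does at a conventional level when
\eqref{eq:dd} fails.

\subsection{Related work}
\label{sec:related}

Closed testing is due to \citet{marcus1976}. Its best known instances are
the procedure of \citet{holm1979} and the step-down max-$T$ test
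\citep{westfall1993,romano2005}. The theorem of \citet{shaffer1980} on
directional errors was carried over to step-up tests by \citet{liu1997},
among others, and to a large class of closed tests by \citet{finner1999};
\citet{sarkar2004} gave another proof. These theorems assume that the
statistics are independent, or independent given a common variance
estimate. \citet{finner1999} also treats the closed $F$-test in
orthogonal designs, the modified Scheff\'e method, and the comparison of
three means. For dependent statistics, the available general guarantees
require smaller $p$-value cutoffs \citep{bauer1986,guo2015}.
\citet{westfall2013} studied unmodified closed tests under dependence,
largely by numerical methods. They found no excess error in standard
designs, but did find one in a highly collinear regression problem. We
know of no published proof of directional control for the max-$T$ test
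over any of the families in Section \ref{sec:structures} with general
$m$, nor of an earlier necessary and sufficient condition.

The work closest to ours is \citet{heller2024}. For independent
$p$-values, they condition on the observed signs, recover the directional
validity of closed testing, and obtain simultaneous bounds on the numbers
of positive and negative parameters. Their local tests need not be
convex, and their statistics need not be normal. Within the convex
Gaussian setting, our bounds \eqref{eq:bounds} agree with theirs when
$R=I$, and remain valid for every $R$.

Several ingredients of the proof come from elsewhere. Conditioning on a
selected active set, or on a whole sequence of them, and then averaging,
is standard in selective inference \citep{lee2016,tibshirani2016}.
\citet{almohamad2020} and \citet{cox2023} condition on the face of a
polyhedron that contains the projection of the data, and obtain adaptive
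critical values for a chi-squared statistic. We also select a face, but
by a different mechanism, which works for all symmetric convex regions at
once. That mechanism is a continuous-time version of the Edge-Walk, which
\citet{lovett2015} introduced for discrepancy minimization. Decomposing a
measure along a martingale is also the principle behind the stochastic
localization of \citet{eldan2013}.

\subsection{Notation}

We write $[m]=\{1,\ldots,m\}$. For $S,T \subseteq [m]$, $x_S$ is a
subvector of $x$, $R_{ST}$ is a submatrix of $R$, and $R_{\cdot S}$
consists of the columns in $S$; $-S$ denotes the complement of $S$. We
set $\|x_\emptyset\|_\infty=0$. The relation $A \preceq B$ means that
$B-A$ is positive semidefinite, and $A^{1/2}$ is the symmetric square
root. The standard normal distribution function is $\Phi$, and $\one$ is
a vector of ones. Dividing $y,\theta,s$ by $\sigma$ changes neither $t$
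nor the signs of $\theta$, so from now on $\sigma=1$. Throughout,
$z \sim \cN(0,R)$ is independent of $s$.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Convex closed tests and the threshold rule}
\label{sec:closed}

A convex closed test of level $\alpha$ is specified by closed convex sets
$K_S \subseteq \R^S$, one for each nonempty $S \subseteq [m]$, such that
\begin{equation}
\label{eq:local}
K_S=-K_S \quad \text{and} \quad \P(z_S/s \in K_S) \geq 1-\alpha.
\end{equation}
No relation between the different sets is required. The family of {\it
accepted sets} is
\begin{equation*}
\cA = \{\emptyset\} \cup \{ S \neq \emptyset : t_S \in K_S \},
\end{equation*}
and $H_j$ is rejected when $j$ lies in no accepted set. The largest
unrejected absolute statistic (or 0, if everything is rejected) is
therefore
\begin{equation*}
\tau = \max_{S \in \cA} \, \|t_S\|_\infty.
\end{equation*}
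The {\it threshold rule} claims that $\sign(\theta_j)=\sign(t_j)$ for
every $j$ with $|t_j|>\tau$, and makes no other claims.

Call a closed test {\it order-respecting} if, whenever $H_j$ is retained
and $|t_i| \leq |t_j|$, $H_i$ is retained as well. Almost surely, such a
test rejects exactly the hypotheses with $|t_j|>\tau$. For these tests,
which include the usual step-down procedures, the threshold rule is
simply the practice of attaching the observed sign to every rejection.

\subsection{Restricted least squares and Anderson's inequality}
\label{sec:tools}

For $S \subseteq [m]$, define matrices $P_S$, $N_S$ and $C_S$ by
\begin{equation*}
P_S x = x - R_{\cdot S} R_{SS}^{-1} x_S, \qquad
N_S = R_{\cdot S} R_{SS}^{-1} R_{\cdot S}^T, \qquad
C_S = R - N_S,
\end{equation*}
with $P_\emptyset=I$ and $N_\emptyset=0$. The vector $P_S y$ is the
generalized least squares estimate of $\theta$ under the restriction
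$\theta_S=0$. Its coordinates in $S$ vanish, and its covariance is $C_S$.
Thus $N_S$ and $C_S$ are both positive semidefinite, and the rows of
$C_S$ and of \smash{$C_S^{1/2}$} indexed by $S$ are zero. We will use two
further facts:
\begin{equation}
\label{eq:projection}
P_S x = x \;\; \text{if $x_S=0$}, \qquad
P_S N_T = 0 \;\; \text{if $T \subseteq S$}.
\end{equation}
The first is immediate, and the second holds because
$P_S R_{\cdot S}=0$.

We also need the inequality of \citet{anderson1955}. If $K$ is closed,
convex and symmetric about the origin, and $0 \preceq \Gamma \preceq
\Gamma'$ with $\Gamma'$ nonsingular, then
\begin{equation}
\label{eq:anderson}
\P\big(\cN(0,\Gamma) \in K\big) \geq \P\big(\cN(0,\Gamma') \in K\big).
\end{equation}
(For singular $\Gamma$, add $\epsilon I$ to both matrices and let
$\epsilon \to 0$. On the left, use the portmanteau theorem for the closed
set $K$, and on the right, use the convergence of the densities.)

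\subsection{Why not condition on the observed signs?}
\label{sec:whynot}

When $R=I$, the following argument is available, in the spirit of
\citet{heller2024}. Let $S$ consist of the true nulls together with the
coordinates whose estimate has the wrong sign. Given $S$, the variables
$|y_j|$, $j \in S$, are independent and stochastically no larger than
under the null. A local test that is monotone in the absolute statistics
thus accepts $S$ with probability at least $1-\alpha$, and then no false
claim is made.

Correlation destroys this conditional guarantee. Take $m=2$,
$R_{12}=\rho \neq 0$ and $\theta=(0,\Delta)$ with $\Delta>0$. Given
$y_2$, the mean of $y_1$ is $\rho(y_2-\Delta)$, which has magnitude at
least $|\rho|\Delta$ when $y_2<0$. Conditional on a wrong sign, any
bounded acceptance region therefore has probability tending to 0 as
$\Delta \to \infty$. We need to select $S$ in some other way, so that
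$y_S$ is still centered after conditioning.

\section{Directional inference along a Brownian path}
\label{sec:inference}

\subsection{The path, and the law of the data given the path}
\label{sec:path}

We select a set by running a process that starts from $\theta$. The
process is only a device for the proof. The analyst never computes it, so
it does no harm that it depends on the unknown mean.

\begin{algorithm}[\textbf{Brownian path on the faces of an orthant}]
\label{alg:path}
\hfill\par\smallskip
Let $B$ be a standard Brownian motion in $\R^m$.
\begin{enumerate}
\item Set $u_0=0$, $\eta(0)=\theta$, $S_0=\{j : \theta_j=0\}$ and $k=0$.
\item While $u_k<1$:
\begin{enumerate}
\item Starting at time $u_k$, follow
\begin{equation*}
\eta(u) = \eta(u_k) + C_{S_k}^{1/2}\big(B(u)-B(u_k)\big)
\end{equation*}
until a coordinate outside $S_k$ reaches zero or until $u=1$, whichever
comes first. Call this time $u_{k+1}$.
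\item Set $S_{k+1}=\{j : \eta_j(u_{k+1})=0\}$, and increase $k$ by one.
\end{enumerate}
\end{enumerate}
\end{algorithm}

A coordinate that reaches zero stays there, because the rows of
\smash{$C_{S_k}^{1/2}$} in $S_k$ vanish. Every pass except possibly the
last adds a coordinate, so there are at most $m+1$ passes. The zero set
$S(u)=\{j : \eta_j(u)=0\}$ is nondecreasing in $u$, and
\begin{equation}
\label{eq:sde}
d\eta(u) = C_{S(u)}^{1/2} \, dB(u), \qquad 0 \leq u \leq 1.
\end{equation}
The selected set is $\hS=S(1)$. A coordinate outside $\hS$ is continuous
and never zero on $[0,1]$, so
\begin{equation}
\label{eq:signs}
\eta_j(1)=0 \;\; \text{for $j \in \hS$}, \qquad
\theta_j \eta_j(1)>0 \;\; \text{for $j \notin \hS$}.
\end{equation}

At time $u$, the path uses only the part $C_{S(u)}$ of the covariance
$R$. We now put back the unused part. Let $\xi \sim \cN(0,I)$ be
independent of $B$, and define
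\begin{equation}
\label{eq:ystar}
\Gamma = \int_0^1 N_{S(u)} \, du = R - \int_0^1 C_{S(u)} \, du,
\qquad y^* = \eta(1) + \Gamma^{1/2} \xi.
\end{equation}
We claim that
\begin{gather}
\label{eq:law}
y^* \sim \cN(\theta,R), \\
\label{eq:conditional}
y^*_{\hS} \,\big|\, B \;\sim\; \cN\big(0,\Gamma_{\hS\hS}\big),
\quad \text{with $0 \preceq \Gamma \preceq R$}, \\
\label{eq:restricted}
P_{\hS} \, y^* = \eta(1).
\end{gather}

To prove \eqref{eq:law}, fix $w \in \R^m$ and let
\begin{equation*}
M(u) = \exp\bigg( \mathrm{i}\, w^T \eta(u) + \frac{1}{2} \int_0^u
w^T C_{S(u')} w \, du' \bigg).
\end{equation*}
By \eqref{eq:sde} and It\^o's formula,
$dM = \mathrm{i} M w^T d\eta$, so $M$ is a local martingale. It is
bounded in modulus by $\exp(w^T R w/2)$, and hence $\E M(1)=M(0)$.
Integrating over $\xi$ first, we get
\begin{equation*}
\E \, e^{\mathrm{i} w^T y^*}
= \E \, e^{\mathrm{i} w^T \eta(1) - w^T \Gamma w/2}
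= e^{-w^T R w/2} \, \E M(1)
= e^{\mathrm{i} w^T \theta - w^T R w/2},
\end{equation*}
which is the required characteristic function.

For \eqref{eq:conditional}, note that $\hS$, $\eta(1)$ and $\Gamma$ are
functions of $B$, and that $\eta(1)$ vanishes on $\hS$. The two bounds on
$\Gamma$ follow from its two expressions in \eqref{eq:ystar}.

Finally, $S(u) \subseteq \hS$ for all $u$, so \eqref{eq:projection} gives
$P_{\hS}\Gamma=0$, and hence $P_{\hS}\Gamma^{1/2}=0$. It also gives
$P_{\hS}\,\eta(1)=\eta(1)$. This proves \eqref{eq:restricted}.

\subsection{Valid signs under an arbitrary correlation matrix}
\label{sec:general}

Our first main result is the following. {\it For every $R$, every
$\theta$, and every convex closed test of level $\alpha$, the event}
\begin{equation*}
\cE = \Big\{ \text{there is $S \in \cA$ with
$\theta_j (P_S y)_j>0$ for all $j \notin S$} \Big\}
\end{equation*}
{\it satisfies}
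\begin{equation}
\label{eq:main}
\P(\cE) \geq 1-\alpha.
\end{equation}
A set $S$ as in $\cE$ must contain all the true nulls, so \eqref{eq:main}
includes the usual type I guarantee of closed testing.

The probability of $\cE$ depends only on the joint law of $(y,s)$. By
\eqref{eq:law}, we may therefore take $y=y^*$, with $s$ independent of
$(B,\xi)$. By \eqref{eq:signs} and \eqref{eq:restricted}, the set $\hS$
always meets the sign requirement in $\cE$. It remains to bound the
probability that $\hS$ is accepted. For $a>0$, let
$F_S(a)=\P(z_S \in aK_S)$, with $F_\emptyset=1$. Condition on $(B,s)$,
and apply \eqref{eq:conditional} and \eqref{eq:anderson} to the symmetric
convex set $sK_{\hS}$. This gives
\begin{equation*}
\P\big( \hS \in \cA \,\big|\, B,s \big) \geq F_{\hS}(s).
\end{equation*}
Since $\hS$ is independent of $s$, averaging and using \eqref{eq:local}
yields
\begin{equation*}
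\P(\cE) \geq \P(\hS \in \cA) \geq \sum_{S \subseteq [m]}
\P(\hS=S) \, \E F_S(s) \geq 1-\alpha,
\end{equation*}
and \eqref{eq:main} is proved.

When $R$ is known, \eqref{eq:main} can be used directly for inference.
For $J \subseteq [m]$, let $n^+(J)$ and $n^-(J)$ be the numbers of
positive and negative $\theta_j$ with $j \in J$, and define
\begin{equation*}
\ell^{\pm}(J) = \min_{S \in \cA} \;
\big| \{ j \in J : \pm (P_S y)_j > 0 \} \big|.
\end{equation*}
On $\cE$, there is an accepted $S$ for which every nonzero coordinate of
$P_S y$ has the sign of the corresponding parameter. Hence
\begin{equation}
\label{eq:bounds}
\P\Big( n^+(J) \geq \ell^+(J) \;\text{and}\; n^-(J) \geq \ell^-(J)
\;\text{for all $J \subseteq [m]$} \Big) \geq 1-\alpha.
\end{equation}
In particular, taking $J=\{j\}$, we may claim a sign for $\theta_j$
whenever its estimate has that sign in every accepted submodel.

\subsection{Raw signs under diagonal dominance}
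\label{sec:sufficient}

Our second main result is the characterization. {\it If $Q=R^{-1}$
satisfies \eqref{eq:dd}, then for every convex closed test of level
$\alpha$, the threshold rule has}
\begin{equation}
\label{eq:dfwer}
\mathrm{dFWER} \leq \alpha \quad \text{\it for all $\theta \in \R^m$}.
\end{equation}
{\it Conversely, if \eqref{eq:dd} fails, then there are a level $\alpha$
and a convex closed test of that level, with known variance, for which
\eqref{eq:dfwer} fails.} We prove the first statement here and the
converse in the next subsection.

Diagonal dominance enters through a discrete maximum principle. Under
\eqref{eq:dd},
\begin{equation}
\label{eq:maximum}
\|x-P_S x\|_\infty \leq \|x_S\|_\infty
\quad \text{for all $x \in \R^m$ and $S \subseteq [m]$}.
\end{equation}
This is trivial if $S$ is empty or equal to $[m]$. Otherwise, let
$h=x-P_Sx=R_{\cdot S}R_{SS}^{-1}x_S$. Then $h_S=x_S$ and $(Qh)_{-S}=0$.
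For $\epsilon>0$, let $h^\epsilon$ solve the same equations with
$Q+\epsilon I$ in place of $Q$. The matrix $Q_{-S,-S}$ is positive
definite, so $h^\epsilon$ is well defined and tends to $h$ as
$\epsilon \to 0$. For $j \notin S$,
\begin{equation*}
(Q_{jj}+\epsilon)\,|h^\epsilon_j|
\leq \sum_{i \neq j} |Q_{ji}|\,|h^\epsilon_i|
\leq Q_{jj} \|h^\epsilon\|_\infty.
\end{equation*}
Unless $h^\epsilon=0$, its largest absolute coordinate must therefore lie
in $S$. Thus $\|h^\epsilon\|_\infty \leq \|x_S\|_\infty$, and
\eqref{eq:maximum} follows in the limit.

Now suppose that $\cE$ occurs, and let $S$ be an accepted set as in its
definition. If the threshold rule makes a claim about $\theta_j$, then
$|t_j|>\tau \geq \|t_S\|_\infty$, and in particular $j \notin S$. By
\eqref{eq:maximum},
\begin{equation*}
|t_j-(P_S t)_j| \leq \|t_S\|_\infty < |t_j|.
\end{equation*}
So $t_j$ has the sign of $(P_St)_j=(P_Sy)_j/s$, which is the sign of
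$\theta_j$. Every claim made on $\cE$ is thus true, and \eqref{eq:dfwer}
follows from \eqref{eq:main}.

\subsection{Can diagonal dominance be weakened?}
\label{sec:necessary}

It cannot, if the conclusion is to hold for the whole class. Suppose that
\eqref{eq:dd} fails, say in row $m$. The inverse of a correlation matrix
of order at most 2 is always diagonally dominant, so $m \geq 3$. Write
$O=[m-1]$. Regressing $z_m$ on $z_O$ gives
\begin{equation*}
z_m = b^T z_O + \varepsilon, \qquad b=-Q_{Om}/Q_{mm}, \qquad
\varepsilon \sim \cN(0,v), \qquad v=1/Q_{mm},
\end{equation*}
with $\varepsilon$ independent of $z_O$. By assumption,
$\|b\|_1=1+\kappa$ for some $\kappa>0$. Choose $e \in \{-1,1\}^O$ with
$b^Te=1+\kappa$.

Take $s=1$, and write $\beta=1-\alpha$. For the set $O$, we use the
cylinder
\begin{equation*}
K_O = \Big\{ x \in \R^O : \min_{a \in \R} \|x-ae\|_2 \leq d \Big\},
\end{equation*}
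and for every other nonempty $S$, the cube $K_S=[-c_S,c_S]^S$. The
constants $d$ and $c_S$ are chosen so that each region has null
probability exactly $\beta$. This is possible for the cylinder because
$|O| \geq 2$. We have thus defined a convex closed test of level
$\alpha$. As $\beta \to 0$, we have $d \to 0$, and $c_S$ is of exact
order $\beta^{1/|S|}$.

Let $\theta=(0,\ldots,0,\Delta)$ with $\Delta>0$ fixed, and write
$y=\theta+z$. The threshold rule makes no false claim exactly when
\begin{equation}
\label{eq:noerror}
\|y_O\|_\infty \leq \tau \quad \text{and} \quad y_m \geq -\tau.
\end{equation}
On this event, $\tau>0$ almost surely, so $\tau=\|y_S\|_\infty$ for some
nonempty accepted $S$. We bound the probability of \eqref{eq:noerror} as
$\beta \to 0$, by considering each possible $S$ in turn.

First let $S=[m]$. Then $y \in K_{[m]}$. The densities of $y$ and $z$ at
the origin are in the ratio $\exp(-\Delta^2Q_{mm}/2)$, so this event has
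probability $\beta\,(e^{-\Delta^2/(2v)}+o(1))$.

Next let $S$ be neither $O$ nor $[m]$. If $m \notin S$, then
$|S| \leq m-2$, and \eqref{eq:noerror} forces $\|y_O\|_\infty \leq c_S$.
This has probability at most a constant times $c_S^{m-1}$, which is
$o(\beta)$. If $m \in S$, then $|S| \leq m-1$ and
$\|y\|_\infty \leq c_S$. This has probability at most a constant times
$c_S^m$, which is again $o(\beta)$.

Lastly let $S=O$. Then $\tau=\|z_O\|_\infty$, and the probability in
question is at most $\beta p_\beta$, where
\begin{equation*}
p_\beta = \P\Big( \Delta + b^T z_O + \varepsilon + \|z_O\|_\infty \geq 0
\;\Big|\; z_O \in K_O \Big).
\end{equation*}
Write a point of $K_O$ as $ae+x^\perp$, with $x^\perp$ orthogonal to $e$
and $\|x^\perp\|_2 \leq d$, and let $f$ be the density of $z_O$. Given
$z_O \in K_O$, the density of $a$ is proportional to the average of
$f(ae+x^\perp)$ over $x^\perp$. By dominated convergence, the conditional
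law of $z_O$ therefore tends weakly to that of $\zeta e$, where
$\zeta \sim \cN(0,\omega)$ and $\omega=1/(e^TR_{OO}^{-1}e)>0$. Since
$\varepsilon$ is independent of $z_O$ and has a density,
\begin{equation*}
p_\beta \to p = \P\big( \Delta + (1+\kappa)\zeta + |\zeta| +
\varepsilon \geq 0 \big),
\end{equation*}
with $\zeta$ and $\varepsilon$ independent. When $\zeta<0$, we have
$(1+\kappa)\zeta+|\zeta|=\kappa\zeta$. Hence
\begin{align*}
1-p &\geq \P(\zeta<0, \; \Delta+\kappa\zeta+\varepsilon<0) \\
&\geq \P(\Delta+\kappa\zeta+\varepsilon<0) - \P(\Delta+\varepsilon<0).
\end{align*}

Adding the three contributions, we obtain
\begin{equation*}
\limsup_{\beta \to 0} \, \frac{1-\mathrm{dFWER}}{\beta} \leq
1 - \Phi\bigg(\frac{-\Delta}{\sqrt{v+\kappa^2\omega}}\bigg)
+ \Phi\bigg(\frac{-\Delta}{\sqrt{v}}\bigg) + e^{-\Delta^2/(2v)}.
\end{equation*}
Because $\kappa^2\omega>0$, the subtracted term decays more slowly in
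$\Delta$ than the two added terms. Fix $\Delta$ large enough that the
right side is less than 1. Then, for all sufficiently small $\beta$, we
have $\mathrm{dFWER}>1-\beta=\alpha$. This proves the converse.

\section{Applications and extensions}
\label{sec:applications}

\subsection{Step-down tests and combination tests}
\label{sec:procedures}

The tests below are all order-respecting. By \eqref{eq:dfwer}, each of
them controls the dFWER under \eqref{eq:dd}, with the observed sign
attached to every rejection.

\paragraph{Step-down tests.}
Let $K_S=[-c_S,c_S]^S$, where $c_S \leq c_T$ whenever $S \subseteq T$.
The step-down algorithm begins with $T=[m]$, and removes from $T$ the
index of the largest absolute statistic for as long as
$\|t_T\|_\infty>c_T$. It stops at an accepted set. By the monotonicity of
the critical values, it never removes a member of any accepted set. So it
computes the closed test. Moreover, if $j \in S \in \cA$ and
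$|t_i| \leq |t_j|$, then $S \cup \{i\} \in \cA$, and the test is
order-respecting.

The max-$T$ test takes $c_S$ to be the $1-\alpha$ quantile of
$\|z_S\|_\infty/s$. Its error rate at $\theta=0$ equals $\alpha$, and we
conclude that, under \eqref{eq:dd},
\begin{equation*}
\max_{\theta \in \R^m} \; \mathrm{dFWER} = \alpha.
\end{equation*}
The Holm and Holm--\v{S}id\'ak tests use larger critical values, which
satisfy \eqref{eq:local} by the union bound and by \citet{sidak1967},
respectively. They do not require $R$ to be known.

\paragraph{Combination tests.}
Let $\phi$ be even and convex, and let
\begin{equation*}
K_S = \bigg\{ x \in \R^S : \sum_{i \in S} \phi(x_i) \leq c_{|S|} \bigg\},
\end{equation*}
with constants for which \eqref{eq:local} holds. The function $\phi$ is
nondecreasing in $|x|$. Exchanging a member of an accepted set for an
outside index with a smaller absolute statistic thus gives another
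accepted set, and the test is order-respecting. One example is
$\phi(x)=|x|^q$ with $q \geq 1$. With known variance and
$p(x)=2\Phi(-|x|)$, others are Fisher's statistic $\phi=-\log p$ and the
harmonic mean statistic $\phi=1/p$. Both are convex, by the log-concavity
of $\Phi$.

\subsection{Correlation structures}
\label{sec:structures}

The coefficients in the regression of $z_j$ on the other coordinates are
$-Q_{ji}/Q_{jj}$. Condition \eqref{eq:dd} thus says that each such
coefficient vector has $\ell_1$ norm at most 1. It is unaffected by
changing the signs of coordinates, and it holds in the following
settings.

\paragraph{Gauss--Markov sequences.}
Let $R_{ij}=\rho_i\rho_{i+1}\cdots\rho_{j-1}$ for $i<j$, with arbitrary
$\rho_1,\ldots,\rho_{m-1} \in (-1,1)$. This covers autoregressions of
order one, standardized means over nested subpopulations, and the
standardized CUSUM statistics at a set of candidate changepoints. The
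regression of $z_j$ on the rest involves only its two neighbors. Put
$a=|\rho_{j-1}|$ and $c=|\rho_j|$, with $\rho_0=\rho_m=0$. The absolute
coefficients sum to
\begin{equation*}
\frac{a(1-c^2)+c(1-a^2)}{1-a^2c^2} = \frac{a+c}{1+ac} \leq 1.
\end{equation*}

\paragraph{Nested random effects.}
Suppose that $R$ is a positive diagonal matrix plus a sum
$\sum_G a_G \one_G \one_G^T$, where $a_G \geq 0$, $\one_G$ is the
indicator of a group $G \subseteq [m]$, and any two groups are nested or
disjoint. The simplest case is a common correlation $\rho \geq 0$, which
arises when equally sized treatment groups are compared with one control.
Diagonal dominance of $R^{-1}$ is a known property of such ultrametric
matrices \citep{martinez1994}, and it is quick to check.

Let $\cM$ be the class of positive definite matrices whose inverses have
nonpositive off-diagonal entries and nonnegative row sums. These inverses
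are diagonally dominant. The class contains the positive diagonal
matrices and is closed under direct sums. If $V \in \cM$,
$q=V^{-1}\one$ and $a \geq 0$, then
\begin{equation*}
(V+a\one\one^T)^{-1} = V^{-1} - \frac{a\,qq^T}{1+a\one^Tq}.
\end{equation*}
Since $q \geq 0$, this matrix has nonpositive off-diagonal entries, and
its vector of row sums is $q/(1+a\one^Tq) \geq 0$. So
$V+a\one\one^T \in \cM$. Adding the groups from smallest to largest shows
that $R \in \cM$. The same step covers a stationary, positively
correlated autoregression of order one plus a common random intercept.

\paragraph{Weak correlations of any pattern.}
Define
\begin{equation}
\label{eq:rowsum}
r = \max_j \, \sum_{i \neq j} |R_{ij}|.
\end{equation}
If $r<1$, a Neumann series shows that the coefficient vector
$R_{-j,-j}^{-1}R_{-j,j}$ has $\ell_1$ norm at most $r/(1-r)$. So
\eqref{eq:dd} holds whenever $r \leq 1/2$.

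\subsection{The closed $F$-test in nonorthogonal designs}
\label{sec:ftest}

Let $y$ be a vector of least squares coefficients, scaled to have equal
variances. The closed $F$-test accepts $S$ when
\begin{equation*}
W_S = t_S^T R_{SS}^{-1} t_S \leq c_{|S|},
\end{equation*}
where $c_{|S|}$ is the $1-\alpha$ null quantile of $W_S$, which depends
only on $|S|$. This is a convex closed test, but it need not be
order-respecting. We can still use \eqref{eq:main} to attach a sign to
every rejection. Write $Q^A=R_{AA}^{-1}$. {\it Suppose that}
\begin{equation}
\label{eq:fcondition}
\sum_{i \in A \setminus \{j\}} |R_{ji}| \sqrt{Q^A_{ii}} \leq
\sqrt{Q^A_{jj}} \quad \text{\it for all $j \in A \subseteq [m]$}.
\end{equation}
{\it Then the closed $F$-test, with $\sign(t_j)$ reported for every
rejected $H_j$, has dFWER at most $\alpha$.}

For the proof, suppose that $\cE$ occurs, with accepted set $S$. No
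hypothesis in $S$ is rejected, and $S$ contains the true nulls. Let
$j \notin S$ be an index with $\theta_jt_j<0$. We must find an accepted
set that contains $j$. Put $A=S \cup \{j\}$ and $g=Q^At_A$. Block
inversion gives the identities
\begin{equation}
\label{eq:partial}
(P_St)_j = g_j/Q^A_{jj}, \qquad
W_{A \setminus \{i\}} = W_A - g_i^2/Q^A_{ii} \quad \text{for $i \in A$}.
\end{equation}
By the first identity, $g_j$ has the sign of $\theta_j$. On the other
hand, $t_j=g_j+\sum_{i \in S}R_{ji}g_i$ has the opposite sign. So $S$ is
nonempty, and by \eqref{eq:fcondition},
\begin{equation*}
|g_j| < \sum_{i \in S} |R_{ji}|\,|g_i| \leq
\sqrt{Q^A_{jj}} \; \max_{i \in S} \, \frac{|g_i|}{\sqrt{Q^A_{ii}}}.
\end{equation*}
For the maximizing $i$, the second identity in \eqref{eq:partial} gives
$W_{A \setminus \{i\}}<W_{A \setminus \{j\}}=W_S$. The set
$A \setminus \{i\}$ has the same size as $S$, so it is accepted, and it
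contains $j$. Hence, almost surely, no false claim is made on $\cE$, and
the assertion follows from \eqref{eq:main}.

\paragraph{Equicorrelated predictors.}
If the predictors have a common correlation in $[0,1)$, then the
estimates have a common correlation $\rho \in (-1/(m-1),0]$. Each $Q^A$
then has a constant diagonal, and \eqref{eq:fcondition} reduces to
$(|A|-1)|\rho| \leq 1$, which is true.

\paragraph{Nearly orthogonal designs.}
Condition \eqref{eq:fcondition} also holds whenever $r \leq 1/\sqrt{2}$,
with $r$ as in \eqref{eq:rowsum}. Let $q$ be column $i$ of $Q^A$. For
$l \neq i$, the equation $(R_{AA}q)_l=0$ gives
$|q_l| \leq r\|q\|_\infty$. Hence $\|q\|_\infty=q_i$. The equation
$(R_{AA}q)_i=1$ then gives $1 \geq (1-r^2)q_i$. The left side of
\eqref{eq:fcondition} is therefore at most $r/\sqrt{1-r^2} \leq 1$. The
right side is at least 1, because $1/Q^A_{jj}$ is a conditional variance
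of $z_j$.

\section{Discussion}
\label{sec:discussion}

For convex closed tests, the directional error problem separates into two
parts. The probabilistic part, \eqref{eq:main}, holds under any
nonsingular correlation: the test usually accepts a submodel in which all
remaining signs are estimated correctly. The other part is deterministic,
and asks whether a rejected hypothesis can have one sign in that submodel
and another in the full model. For the threshold rule, diagonal dominance
rules this out, and Section \ref{sec:necessary} shows that no weaker
condition gives control over the whole class.

Several cases are left open. We have not characterized the correlation
matrices under which a single given test, such as max-$T$ at level 0.05,
controls the dFWER; that set may be considerably larger than
\eqref{eq:dd}. Convexity is used in \eqref{eq:anderson}, which excludes
the Hochberg and Hommel procedures. We also rely on a common scale
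estimate, and so do not cover statistics that are studentized separately.
Finally, multiple range tests for all pairwise differences involve a
singular correlation matrix, and fall outside our characterization.

\end{document}
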